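# Optimal and random landscapes for biological aggregation: Sharp peak densities for a nonlocal model and its degenerate Cahn-Hilliard approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernoff and Topaz approximated a nonlocal aggregation model by a degenerate Cahn-Hilliard equation. They found numerically that, in the approximation, periodic obstacles can lower the peak density of energy minimizers, while random obstacles tend to raise it. We determine both effects rigorously in the limit of large domains. Let $\rho$ be the mean density and $\phi$ the allowed obstacle fraction. For the nonlocal model with a positive definite kernel, the least attainable peak is $\max\{\rho,\sqrt{3\rho/2},\frac32(1-\phi)\}$ in every dimension, and no external potential of any kind beats $\sqrt{3\rho/2}$. For the Cahn-Hilliard model in two or more dimensions, the least peak is $\rho$ for every $\phi>0$. The approximation therefore overstates what landscape design can achieve. For independent random obstacles, the peak in either model converges almost surely to a constant above the intrinsic value $3/2$, which we express through the energy per unit volume.

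## 1. Introduction

We answer three questions about the control of aggregations by their environment. First, how far can an external potential lower the peak density in a nonlocal model of social attraction? Second, does the Cahn-Hilliard approximation of that model give the same answer? Finally, what peak density results when the environment is random?

Peak density matters for locusts because crowding triggers their change to the gregarious phase, and the small-scale layout of food affects crowding [5]. Bernoff and Topaz [1] studied this issue by adding an external potential $W$ to the model of [17],
$$\dot u=\nabla\cdot\left(u\nabla\left[\tfrac12u^2-K*u+W\right]\right).\tag{1}$$
Here $u\ge0$ is the population density, and $K$ (their $-Q_a$) describes attraction. Their long-wave approximation $K*u\approx u+\nabla^2u$ gives
$$\dot u=\nabla\cdot\left(u\nabla\left[\tfrac12u^2-u-\nabla^2u+W\right]\right).\tag{2}$$
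When $W=0$, large aggregations in both models have density near $3/2$ [1, 3, 17]. On the strength of this agreement, [1] used (2) to study obstacle potentials, which exclude the population from part of the domain. With mean density $1/2$ and about $8\%$ of the domain excluded, periodic square wells gave peaks of $0.76$ in one dimension and $1.2$ in two. Random obstacles gave $1.95$ and $1.7$.

Later work has developed the passage from nonlocal to local equations for related models [6, 7] and has coupled locusts to their food [8]. Closest to our subject, Potts [13] finds explicit one-dimensional steady states of nonlocal and fourth-order models with quadratic diffusion in a prescribed environment. To our knowledge, neither the optimal peak over all environments nor the limiting peak in a random one has been determined for (1) or (2).

Let $P^*(\rho,\phi)$ denote the least peak of energy minimizers that can be approached on large $n$-dimensional domains, with mean density $\rho$ and obstacle fraction at most $\phi$. For (1) with a positive definite kernel, such as the Laplace kernel of [1], we prove
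$$\boxed{P^*_{\rm NL}(\rho,\phi)=\max\left\{\rho,\ \sqrt{3\rho/2},\ \tfrac32(1-\phi)\right\}}\qquad(n\ge1,\ 0\le\phi\le1).\tag{3}$$
Fine periodic patterns approach this value. The lower bound holds for every $W\ge0$ that vanishes on a fraction $1-\phi$ of the domain, so the case $\phi=1$ covers all potentials. For (2) and any $\phi>0$, we prove instead that
$$\boxed{P^*_{\rm CH}(\rho,\phi)=\begin{cases}\rho,& n\ge2,\\ 3\rho/2,& n=1,\ \rho\le14/15.\end{cases}}\tag{4}$$

For the random problem, let each cell of a fixed grid be an obstacle independently with probability $\phi\in(0,1)$. In either model and any dimension, the minimal energy per unit volume converges almost surely to a deterministic, convex, differentiable function $e(\rho)$. We prove that, almost surely,
$$\boxed{\|u\|_\infty\to P_{\rm rand}=1+\sqrt{1+2e'(\rho)}>\max\{3/2,\rho\}.}\tag{5}$$
For $\rho<3/2$, the excess $P_{\rm rand}-3/2$ is of exact order $\phi$ as $\phi\to0$.

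Several of our ideas have precedents. The convexity of energies in the large-volume limit is classical [11]; see [12] for a recent treatment of a nonlocal functional. The design behind the first line of (4) adapts Henrot, Lucardesi and Philippin [9], who used the perforations of Cioranescu and Murat [4] to flatten the torsion function. Briani and Bucur [2] show how such flattening depends on dimension. Rare obstacle-free clearings are a central theme of [15], and [14] distributes mass among random wells by means of a chemical potential. For sharp-interface limits of aggregation models, see [10].

We proceed as follows. Section 2 collects properties shared by the two energies. Section 3 proves (3), and Section 4 proves (4). Section 5 proves (5) and compares random with periodic landscapes.

## 2. Basic properties of the two models

### 2.1. Energy

We work on a periodic box of side $L\ge1$ and write $\langle\cdot\rangle$ for the spatial average. The kernel $K\ge0$ is bounded, radial and nonincreasing, with $\int K=1$ and $\int K|x|^2=2n$, the normalization of [1]. Positive definiteness, meaning $\widehat K\ge0$, is needed only for the lower bounds of Section 3 and their consequences.

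A potential $W$ equals $+\infty$ on a measurable, possibly empty, *barren set*. It is bounded on the complement, the *habitat* $A$. It is an *obstacle potential* if $W=0$ on $A$. A density is *admissible* if it is nonnegative, lies in $L^3$, and vanishes almost everywhere outside $A$. For (2) it must also lie in $H^1$.

The energies of [1], per unit volume, are
$$E(u)=D(u)+\langle F(u)+Wu\rangle,\qquad F(s)=\frac{s^3}6-\frac{s^2}2,$$
where
$$D_{\rm NL}(u)=\frac14\int K(z)\langle|u(\cdot+z)-u|^2\rangle\,dz=\frac12\langle u^2-uK*u\rangle,\qquad D_{\rm CH}(u)=\frac12\langle|\nabla u|^2\rangle.$$
The Fourier symbols of $2D$ are $1-\widehat K(k)$ and $|k|^2$, and
$$c\min\{1,|k|^2\}\le1-\widehat K(k)\le|k|^2.\tag{6}$$
The upper bound follows from $1-\cos x\le x^2/2$. The lower bound holds because $\widehat K=1-|k|^2+o(|k|^2)$ near zero, $\widehat K<1$ elsewhere, and $\widehat K\to0$ at infinity. In particular $D_{\rm NL}\le D_{\rm CH}$.

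A *minimizer* is a global minimizer of $E$ among admissible densities with $\langle u\rangle=\rho>0$. One exists by the direct method whenever this class is nonempty. Indeed $F(s)\ge s^3/12-C$, and the negative quadratic term is weakly continuous, by compactness of the convolution for (1) and by Rellich's theorem for (2).

We write $P=\|u\|_\infty$. We define $P^*(\rho,\phi)$ as the infimum of $\liminf P$ over all sequences with $L\to\infty$, all obstacle potentials with barren fraction at most $\phi$, and all minimizers. Constants $c,C>0$ never depend on $L$.

### 2.2. The multiplier and the peak density

For a minimizer $u$, define $\lambda$ by $\lambda\rho=E'(u)u$. Varying $u$ toward $\rho v/\langle v\rangle$ shows that
$$E'(u)(v-u)\ge\lambda\langle v-u\rangle\quad\text{for admissible $v$ of any mass.}\tag{7}$$

For the rest of this section, $W$ is an obstacle potential. Then $E$ consists of a quadratic and a cubic part, so
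$$\lambda\rho=2E(u)+\tfrac16\langle u^3\rangle,\tag{8}$$
$$E(tu)=E(u)+(t-1)\lambda\rho+(t-1)^2\left[E(u)+\tfrac{t+1}6\langle u^3\rangle\right].\tag{9}$$
Since $\lambda\rho\ge\langle uF'(u)\rangle$ and $F'\ge-1/2$, we have $\lambda\ge-1/2$. Let $U(\lambda)$ be the larger root of $F'(s)=\lambda$, and take $v=u-w$ in (7), with $w=(u-U(\lambda))_+$. This gives
$$D'(u)w+\langle(F'(u)-\lambda)w\rangle\le0.$$
The first term is nonnegative in both models, because $w$ is a nondecreasing function of $u$. The second is positive unless $w=0$. Hence
$$P\le U(\lambda)=1+\sqrt{1+2\lambda}.\tag{10}$$
An upper bound on $E(u)$ therefore bounds $\langle u^3\rangle$, then $\lambda$, and then $P$.

Now consider any sequence of obstacle problems whose minimal energies at mean density $r$ converge to a finite convex function $e(r)$, for all $r$ near $\rho$. We claim that
$$e\text{ is differentiable at }\rho,\quad\text{and}\quad\lambda\to e'(\rho)\text{ for every choice of minimizers.}\tag{11}$$
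The multipliers are bounded. By (9), any limit point $\lambda_\infty$ satisfies
$$e(t\rho)\le e(\rho)+(t-1)\lambda_\infty\rho+C(t-1)^2$$
for $t$ near $1$. Thus the one-sided derivatives obey $e'_+(\rho)\le\lambda_\infty\le e'_-(\rho)$. Convexity forces equality, which proves (11).

### 2.3. Minimizers without obstacles

We will use two identities:
$$F(s)+\tfrac38s=V(s)\equiv\tfrac16s\left(s-\tfrac32\right)^2,\tag{12}$$
$$F(s)-F(p)-F'(p)(s-p)=\tfrac16(s-p)^2(s+2p-3).\tag{13}$$
Let $W=0$. If $\rho\ge3/2$, then (13) with $p=\rho$ shows that the constant state is the only minimizer.

If $\rho<3/2$, then (12) gives $E\ge-3\rho/8$, and a slab of height $3/2$ with linear edges attains this bound up to $O(1/L)$. By (11), $\lambda\to-3/8$, so $\limsup P\le3/2$ by (10). Also $\rho(3/2-P)_+^2/6\le\langle V(u)\rangle\to0$.

We have recovered the known benchmark: without obstacles, $P\to\max\{3/2,\rho\}$ in both models.

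## 3. Energy minimizers of the nonlocal model in an arbitrary potential

### 3.1. An inequality that does not involve the potential

Let $u$ minimize the nonlocal energy for an arbitrary $W$, and set
$$a=\langle u^3\rangle,\qquad b=\langle uK*u\rangle.$$
In proving lower bounds we may assume that $P$ stays bounded as $L\to\infty$. Our constants may depend on this bound, but not on $W$.

The idea is to evacuate one part of the domain and distribute its population in proportion to $u$. Let $\eta\ge-1$ be bounded, with $\langle u\eta\rangle=0$. The density $u(1+\epsilon\eta)$ is admissible for small $\epsilon$ of either sign, so the first variation in the direction $u\eta$ vanishes. Since $W$ enters the energy linearly, it drops out entirely:
$$0\le E(u+u\eta)-E(u)=\tfrac16\langle u^3\eta^2(3+\eta)\rangle-\tfrac12\langle u\eta\,K*(u\eta)\rangle.\tag{14}$$

Divide the box into $N$ slabs $S_i$ of width $L/N$ in the $x_1$ direction. Put $u_i=u1_{S_i}$ and $f_i=\langle u_i\rangle/\rho$, so that $\sum f_i=1$ and $f_i\le P/(\rho N)$. Take $\eta=f_i-1_{S_i}$. Then $\eta^2(3+\eta)$ is at most $2$ on $S_i$ and at most $4f_i^2$ elsewhere. Since $u\eta=f_iu-u_i$, inequality (14) gives
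$$\tfrac12\langle u_iK*u_i\rangle\le\tfrac13\langle u_i^3\rangle+\tfrac23f_i^2a+f_i\langle u_iK*u\rangle.$$
Summing over $i$ yields $\sum_i\langle u_iK*u_i\rangle\le\frac23a+C/N$.

The fraction of points $x$ for which $x$ and $x+z$ lie in different slabs is at most $N|z|/L$. Hence
$$b-\sum_i\langle u_iK*u_i\rangle\le\frac{P^2N}L\int K(z)|z|\,dz.$$
Choosing $N=\lceil\sqrt L\rceil$, we obtain
$$b\le\tfrac23a+CL^{-1/2}.\tag{15}$$

Because $\widehat K\ge0$, retaining only the zero Fourier mode gives $b\ge\rho^2$. Also $a\le P^2\rho$. Therefore, for every potential,
$$P^2\ge\tfrac32\rho-CL^{-1/2}.\tag{16}$$

### 3.2. Potentials confined to a fraction of the domain

Suppose now that $W\ge0$, and that $W=0$ on a set $A_0$ of volume fraction $\theta=1-\phi$. Put $\rho_\theta=3\theta^2/2$. We show that
$$P^2\ge\tfrac94\theta^2-CL^{-1/2}.\tag{17}$$
For $\rho\ge\rho_\theta$ this follows from (16), so assume $t\equiv\rho/\rho_\theta<1$.

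The density $w=\frac32\theta1_{A_0}$ has mean $\rho_\theta$. With $g=w^2/6-K*w/2$, positive definiteness gives
$$\langle wg\rangle\le\tfrac38\theta^2\rho_\theta-\tfrac12\rho_\theta^2=-\tfrac38\theta^2\rho_\theta.$$

We must cut $w$ down to the correct mass. Let $m(x_1)$ be the fraction of its mass with first coordinate in $[0,x_1]$. For $y\in[0,1)$, let $S_y$ be the periodic slab on which $m(x_1)\in[y,y+t]$ modulo $1$. Each $S_y$ carries the fraction $t$ of the mass, and each point belongs to $S_y$ for a set of $y$ of measure $t$. Averaging over $y$, we find a slab $S$ with $\langle wg1_S\rangle\le t\langle wg\rangle$.

Interactions across the two faces of $S$ contribute $O(1/L)$, so
$$E(u)\le E(w1_S)\le-\tfrac38\theta^2\rho+C/L.$$
On the other hand, $W\ge0$ and (15) imply
$$E(u)\ge\frac a6-\frac b2\ge-\frac a6-CL^{-1/2}\ge-\frac{P^2\rho}6-CL^{-1/2}.$$
These two bounds prove (17). Together with (16) and the trivial bound $P\ge\rho$, this gives the lower bound in (3).

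### 3.3. Finely mixed obstacles

To see that the bound is sharp, fix $\theta\in(0,1]$. Consider obstacle potentials with $L\to\infty$ and
$$\langle|K*1_A-\theta|\rangle\to0.\tag{18}$$
In particular $\langle1_A\rangle\to\theta$. We claim that the minimal energy at mean density $r$ converges to
$$e_\theta(r)=\begin{cases}-\frac38\theta^2r,& r\le\rho_\theta,\\[2pt] \dfrac{r^3}{6\theta^2}-\dfrac{r^2}2,& r\ge\rho_\theta.\end{cases}$$
This is the convex envelope on $[0,\infty)$ of the cubic in the second line.

For the upper bound, use the trial density $r1_A/\langle1_A\rangle$ when $r\ge\rho_\theta$. When $r<\rho_\theta$, use $\frac32\theta1_{A\cap S}$, with the slab $S$ chosen to give mean $r$. By (18), their energies tend to $e_\theta(r)$. Minimizers are then uniformly bounded, by Section 2.2.

For the lower bound, apply $2u(x)u(y)\le u(x)^2+u(y)^2$ on $A\times A$ to get
$$b\le\langle u^2K*1_A\rangle=\theta\langle u^2\rangle+o(1).$$
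Since $s^3/6-\theta s^2/2\ge e_\theta(\theta s)/\theta$, Jensen's inequality on $A$ gives $E(u)\ge e_\theta(r)-o(1)$. This proves the claim, and (11) yields
$$\lambda\to e_\theta'(\rho)=\tfrac12p^2-\theta p,\qquad p\equiv\max\{3\theta/2,\ \rho/\theta\}.\tag{19}$$

Suppose further that $K*1_A\to\theta$ uniformly. Taking $v=u(1\pm\eta)$ in (7), with $|\eta|\le1$, shows that $u^2/2=K*u+\lambda$ almost everywhere on $\{u>0\}$. Hence $P^2/2\le(\theta+o(1))P+\lambda$. Since $p>\theta$, (19) gives
$$\limsup P\le\max\{3\theta/2,\ \rho/\theta\}.\tag{20}$$

Uniform convergence holds for any habitat of volume fraction $\theta$ that has period $\delta\to0$ in each coordinate. Indeed, $K*1_A$ has average $\theta$, and its oscillation is at most $\sup_{|y|\le\sqrt n\delta}\|K(\cdot+y)-K\|_1$. No relation between $\delta$ and $L$ is needed except that $L/\delta$ be an integer. Thus one fixed period achieves any prescribed accuracy on all sufficiently large boxes.

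Finally, choose
$$\theta=\max\left\{1-\phi,\ \min\left\{1,\sqrt{2\rho/3}\right\}\right\}.$$
The right side of (20) then equals the right side of (3), which completes the proof of (3).

In summary, for $\rho<3/2$, fine obstacles lower the peak by diluting attraction until their fraction reaches $1-\sqrt{2\rho/3}$. Beyond that fraction they raise it again, since $P\ge\rho/\theta$.

## 4. Energy minimizers of the Cahn-Hilliard model among obstacles

Both constructions in this section use the fact that a Cahn-Hilliard minimizer in an obstacle potential satisfies
$$-\nabla^2u\le\mu\equiv\lambda+\tfrac12\tag{21}$$
in the sense of distributions on the whole box. To prove it, let $\psi\ge0$ be smooth and take $v=u-w$ in (7), with $w=\min\{u,\epsilon\psi\}$. Then
$$\epsilon\langle1_{\{u>\epsilon\psi\}}\nabla u\cdot\nabla\psi\rangle\le\langle\nabla u\cdot\nabla w\rangle\le\langle(\lambda-F'(u))w\rangle\le\epsilon\mu\langle\psi\rangle.$$
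Divide by $\epsilon$ and let $\epsilon\to0$, recalling that $\nabla u=0$ almost everywhere on $\{u=0\}$.

### 4.1. Minimizers in two or more dimensions

Place barren balls of radius $\sigma\delta$ at the points of $\delta\mathbb Z^n$, with $\sigma$ small and $L/\delta$ an integer. Their volume fraction is $O(\sigma^n)$. Poincaré's inequality on each period cell gives $\langle|\nabla w|^2\rangle\ge c_\sigma\delta^{-2}\langle w^2\rangle$ whenever $w$ vanishes on the balls. For $\delta^2<c_\sigma$, the energy is therefore strictly convex on admissible densities. The minimizer is unique, and hence $\delta$-periodic.

Let $\zeta$ be a cutoff of period one that vanishes on the ball of radius $\sigma$. For $n=2$, let it rise logarithmically to $1$ at radius $\sqrt\sigma$. For $n\ge3$, let it rise linearly to $1$ at radius $2\sigma$. Then $\langle\zeta\rangle\ge1/2$ and $\langle|\nabla\zeta|^2\rangle\le C\kappa$, where
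$$\kappa=1/|\log\sigma|\quad(n=2),\qquad\kappa=\sigma^{n-2}\quad(n\ge3).$$
The trial density $\rho\zeta(x/\delta)/\langle\zeta\rangle$ gives $E(u)\le C(\kappa\delta^{-2}+1)$. Since $\langle u^3\rangle\le12E(u)+C$, identity (8) gives $\mu\le C(\kappa\delta^{-2}+1)$. Here $C$ depends only on $\rho$ and $n$.

Let $G$ be the Green's function of $-\nabla^2$ on the torus of side $\delta$. It is bounded below, so we may normalize it by $\min G=0$. By scaling, $\int G=C\delta^2$. Applying $u-\rho=G*(-\nabla^2u)$ and (21) to mollifications of $u$, we find
$$P\le\rho+C\mu\delta^2\le\rho+C(\kappa+\delta^2).\tag{22}$$
Choose first $\sigma$ and then $\delta$ small. Since $P\ge\rho$ always, the first line of (4) follows.

### 4.2. Minimizers in one dimension

*Upper bound.* Take wells of width $\ell<\pi$, repeated with period $\delta\in(\ell,2\ell)$, and put $m=\rho\delta/\ell$. The energy is again strictly convex, so the minimizer is periodic. Using the parabola $6mx(\ell-x)/\ell^2$ in each well gives $E(u)\le6\rho m/\ell^2+C$.

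Poincaré's inequality gives $(1-\ell^2/\pi^2)D(u)\le E(u)$, so $P^2\le2\ell\delta D(u)\le C$ for small $\ell$. Then (8) yields $\mu\le12m/\ell^2+C$. By (21), $u\le\mu x(\ell-x)/2$ in each well, whence
$$P\le\tfrac32m+C\ell^2.$$
Letting $\ell\to0$ and $\delta/\ell\to1$ shows that $P^*_{\rm CH}\le3\rho/2$.

*Lower bound.* Consider any obstacle potential. Minimizers are continuous. If $u$ has no zero, the barren set is null and Section 2.3 applies. Otherwise, let $I$ be a component of $\{u>0\}$ and let $p=\max_Iu$. We will show that
$$p\le\tfrac75\quad\Longrightarrow\quad\int_Iu\,dx\le\tfrac23p|I|.\tag{23}$$

Almost every point of $I$ lies in the habitat, so $u_{xx}=F'(u)-\lambda$ on $I$, with $u=0$ at the ends. Writing $u=p(1-s)$ and integrating once gives
$$\tfrac12u_x^2=ps\,q(s),\qquad q(s)=q_*-\frac{p^2}6(s-s_0)^2,\qquad s_0=\frac{3(p-1)}{2p},$$
for a constant $q_*$. The value $q(0)$ is $-u_{xx}$ at the maximum, which is positive because $u$ is not constant. Also $q(1)\ge0$, so $q(s)\ge q(0)(1-s)$ by concavity. Thus $u$ is symmetric about its maximum and monotone on either side.

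Set $w(s)=\sqrt s\,(1-s)$. Up to a positive factor, $\int_I(2p/3-u)\,dx$ equals
$$\int_0^1\frac{s-1/3}{\sqrt{s\,q(s)}}\,ds=\frac{p^2}9J,\qquad J\equiv\int_0^1w(s)(s-s_0)q(s)^{-3/2}\,ds.$$
Here we integrated by parts, using $(s-1/3)/\sqrt s=-\frac23w'(s)$.

The condition $p\le7/5$ is equivalent to $s_0\le3/7$. If $s_0\le0$, then $J>0$. If $0<s_0\le3/7$, extend $w$ by zero to $s<0$ and fold the integral about $s_0$:
$$J=\int_0^{1-s_0}tZ(t)H(t)\,dt,\qquad Z(t)=w(s_0+t)-w(s_0-t),$$
where $H(t)=(q_*-p^2t^2/6)^{-3/2}$ is increasing. For $t\ge s_0$ we have $Z\ge0$. For $t<s_0$, the sign of $Z$ is that of
$$w(s_0+t)^2-w(s_0-t)^2=2t\left[(1-s_0)(1-3s_0)+t^2\right].$$
Hence there is a $t_0\in[0,s_0]$ with $Z\le0$ to its left and $Z\ge0$ to its right. It follows that
$$J\ge H(t_0)\int_0^1w(s)(s-s_0)\,ds=\tfrac4{15}H(t_0)\left(\tfrac37-s_0\right)\ge0,$$
which proves (23).

Summing (23) over the components gives $P\ge\min\{3\rho/2,7/5\}$. This completes the proof of (4).

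For $\rho\ge3/2$, Section 2.3 gives $P^*_{\rm CH}=\rho$. In the remaining one-dimensional range $14/15<\rho<3/2$, we obtain only the bounds
$$\max\{7/5,\rho\}\le P^*_{\rm CH}\le\min\{3\rho/2,\,3/2\}.$$

## 5. Peak density in a random potential

Tile $\mathbb R^n$ by cubic cells of side $h$, each barren independently with probability $\phi\in(0,1)$. For $L\in h\mathbb N$, restrict this landscape to $[0,L)^n$ and extend it periodically. Sections 5.1–5.3 apply to both models, though the function $e$ depends on the model.

For $\ell\in h\mathbb N$, a *block* is a cube of the lattice $\ell\mathbb Z^n$ contained in $[0,L)^n$. A block can display finitely many obstacle patterns. By the strong law of large numbers, almost surely the frequency of every pattern of every size converges to its probability as $L\to\infty$. We fix a landscape with this property.

### 5.1. Energy per unit volume

A *rule* of size $\ell$ assigns to each pattern an admissible density supported in the block, lying in $H^1_0$ for (2). Compute the mass and total energy of this density on $\mathbb R^n$, divide by $\ell^n$, and take expectations over the patterns. Each rule thus gives a point in the plane.

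Let $\mathcal C$ be the convex hull of these points, over all rules of all sizes, and define
$$e(r)=\inf\{y:(r,y)\in\mathcal C\}.$$
This function is deterministic and convex, with $e(0)=0$. It is finite, because $e(r)\ge-3r/8$ and an obstacle-free block can carry any mass. We show that the minimal energy at mean density $r>0$ converges to $e(r)$.

*Upper bound.* For densities in disjoint blocks, the energy of the sum is at most the sum of the energies, since all cross terms are nonpositive. Periodization likewise cannot raise the energy. Given $(r,y)\in\mathcal C$, we may therefore bring the finitely many rules involved to a common size without raising $y$.

Among the blocks displaying each pattern, apply these rules in the proportions of the convex combination. The resulting density has mean $r+o(1)$ and energy at most $y+o(1)$. Multiplying it by $1+o(1)$ corrects the mass at cost $o(1)$.

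*Lower bound.* By the upper bound and Section 2.2, minimizers are bounded by some $\bar P$ for all large $L$. Let $\Gamma$ consist of the block boundaries and the part of the box not covered by blocks. Put $v=\min\{u,\bar P\operatorname{dist}(\cdot,\Gamma)\}$.

Then $v=u$ outside a set of volume fraction $O(1/\ell+\ell/L)$. For (2), $|\nabla v|^2\le|\nabla u|^2+\bar P^2$ on that set. For (1), interactions between different blocks, including periodic images, contribute $O(1/\ell)$ per unit volume. Consequently, if $\beta$ is a subgradient of $e$ at $r$,
$$E(u)-\beta r\ge L^{-n}\sum_{\text{blocks}}\big(\text{energy of }v-\beta\cdot\text{mass of }v\big)-C(1/\ell+\ell/L).$$
Bound each summand below by its infimum over densities admissible for that block's pattern. Since pattern frequencies converge, the lower limit of the normalized sum is at least
$$\inf_{(r',y)\in\mathcal C}(y-\beta r')=e(r)-\beta r.$$
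Letting $L\to\infty$ and then $\ell\to\infty$ proves the lower bound.

By (11), $e$ is differentiable and the multipliers converge to $\lambda_\infty\equiv e'(\rho)$.

### 5.2. The energetic cost of obstacles

We next show that
$$\lambda_\infty\ge-\tfrac38+c\phi,\tag{24}$$
with $c>0$ independent of $\phi$. By (12),
$$X\equiv e(\rho)+\tfrac38\rho=\lim_{L\to\infty}\left[D(u)+\langle V(u)\rangle\right].$$

Let $\tau$ denote translation by $h$ in the $x_1$ direction, and let $\chi=1_{\{u>3/4\}}$. By (6), $\langle|\tau u-u|^2\rangle\le CD(u)$. If $0\le s\le3/4<t$, then $(t-s)^2+V(s)$ is bounded below by a positive constant. Hence
$$\langle|\tau\chi-\chi|\rangle\le C\left[D(u)+\langle V(u)\rangle\right].$$

If $x$ or one of its next $m-1$ translates is barren, then $\chi(x)\le\sum_{i=0}^{m-2}|\tau^{i+1}\chi-\tau^i\chi|(x)$. The remaining points have limiting volume fraction $(1-\phi)^m$. Finally, $u\le3\chi+\frac{32}3V(u)$ pointwise. Averaging and passing to the limit gives
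$$\rho\le3(1-\phi)^m+CmX.$$
With $m=\lceil\phi^{-1}\log(2+6/\rho)\rceil$, the first term on the right is at most $\rho/2$, so $X\ge c\phi$. Convexity gives $e'(\rho)\ge e(\rho)/\rho$, and (24) follows.

The order in (24) is sharp when $\rho<3/2$ and $\phi$ is small. The trial density $\frac32\min\{1,\operatorname{dist}(x,A^c)/h\}$ differs from $3/2$ on a volume fraction at most $3^n\phi+o(1)$. Passing to a subsequence, we obtain a mean density $r\ge\frac32(1-3^n\phi)$ with $e(r)+3r/8\le C\phi$. Convexity and $X\ge0$ give $(\lambda_\infty+3/8)(r-\rho)\le C\phi$, so
$$\lambda_\infty\le-\tfrac38+C\phi.\tag{25}$$

### 5.3. Density in large clearings

Put $U=U(\lambda_\infty)$, which exceeds $3/2$ by (24). From (10), $\limsup P\le U$. We now show that large clearings saturate this bound.

Suppose that $P\le U-\gamma$ along a subsequence, for some $\gamma>0$. Fix a large $\ell$. For all large $L$ there is an obstacle-free block $Q$ of side $\ell$. Define
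$$\psi=U\min\{1,\operatorname{dist}(\cdot,Q^c)\},\qquad v=\max\{u,\psi\},\qquad m=\langle v-u\rangle\le U\ell^n/L^n.$$
In both models $D(v)\le D(u)+D(\psi)$, and $D(\psi)\le C\ell^{n-1}/L^n$ by (6). On the inner cube of side $\ell-2$ we have $v=U$. Applying (13) with $p=U$ there, we obtain
$$L^n\left[E(v)-E(u)-\lambda_\infty m\right]\le C\ell^{n-1}-\tfrac16\gamma^2(2U-3)(\ell-2)^n.\tag{26}$$
Choose $\ell$ so that the right side is negative.

For the opposite inequality, let $t=\rho/(\rho+m)$, so that $tv$ has mean $\rho$. Minimality gives
$$E(u)\le E(tv)=t^2E(v)-\tfrac16t^2(1-t)\langle v^3\rangle.$$
Using $v\ge u$ and then (8),
$$E(v)\ge t^{-2}E(u)+\tfrac16(1-t)\langle u^3\rangle=E(u)+\lambda m+O(m^2).$$
Since $\lambda\to\lambda_\infty$ and $m=O(L^{-n})$, the left side of (26) has a nonnegative lower limit. This is a contradiction, so $P\to U$.

Mass conservation also gives $U\ge\rho/(1-\phi)>\rho$, and (5) is proved. For $\rho<3/2$ and small $\phi$, (24) and (25) give
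$$c\phi\le P_{\rm rand}-\tfrac32\le C\phi.$$

### 5.4. Random versus periodic potentials

For the nonlocal model, the comparison becomes explicit when the cells are small. Assume $\widehat K\ge0$, let $\theta=1-\phi$, and let $\rho\le3\theta^2/2$.

At each point, $K*1_A$ is a weighted average of independent Bernoulli variables with mean $\theta$. The weights are at most $Ch^n$, because the periodized kernel is bounded uniformly in $L\ge1$. Hence the expectation of $\langle|K*1_A-\theta|\rangle$ is at most $Ch^{n/2}$.

By Fatou's lemma, for each $h$ we can choose a landscape and a box with $L\ge1/h$ for which this average is $O(h^{n/2})$ and the multiplier is within $h$ of $e'(\rho)$. As $h\to0$, these choices satisfy (18), so (19) gives $e'(\rho)\to-3\theta^2/8$. Combining this with (5), (17) and (20), we find the fine-scale limits
$$P_{\rm periodic}\to\tfrac32(1-\phi),\qquad P_{\rm rand}\to1+\sqrt{1-\tfrac34(1-\phi)^2}.\tag{27}$$
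The two landscapes have the same limiting energy, yet their peaks lie on opposite sides of $3/2$.

The order of limits in (27), first $L\to\infty$ and then $h\to0$, is essential. Hoeffding's inequality bounds the probability that $|K*1_A-\theta|>\epsilon$ at a given point by $2\exp(-c\epsilon^2h^{-n})$. The functions $K*1_A$ are equicontinuous, so it suffices to check $O(L^n)$ points. If $L\to\infty$ with $h^n\log L\to0$, then $K*1_A\to\theta$ uniformly, in probability. By (17) and (20), $P\to\frac32(1-\phi)$ in probability. A sufficiently fine random landscape therefore performs as well as the best design.

We close with the parameters $\rho=1/2$ and $\phi=1/12$ of [1], whose two-dimensional example has the slightly smaller fraction $47/576$. The first row below quotes their finite-domain computations. The other rows evaluate our large-domain formulas.

| Peak density | $n=1$ | $n=2$ |
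|---|---|---|
| Cahn-Hilliard, square wells, from [1] | $0.76$ | $1.2$ |
| Cahn-Hilliard, best obstacles, by (4) | $0.75$ | $0.5$ |
| Nonlocal, best obstacles, by (3) | $1.375$ | $1.375$ |
| Nonlocal, best unrestricted potential, by (3) | $0.866$ | $0.866$ |
| Nonlocal, fine random obstacles, by (27) | $1.608$ | $1.608$ |

## 6. Conclusion

The numerical observation of [1] that random obstacles raise the peak density holds almost surely on large domains, for both models, in every dimension and at every obstacle fraction. Obstacles raise the multiplier associated with the mass constraint, and large clearings fill to the greatest density that this multiplier permits.

Periodic obstacles can lower the peak in both models, but by very different amounts. The Cahn-Hilliard energy charges an unbounded price for short wavelengths, so an arbitrarily small barren fraction can suppress aggregation. In the nonlocal model, organisms sense one another across thin barriers, and a barren fraction $\phi$ lowers the peak by at most the proportion $\phi$. At the parameters of [1], the approximation predicts a reduction by one half in one dimension, whereas the model it approximates allows at most one twelfth on large domains.

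Our results concern global minimizers and do not address metastable states or the time needed to reach equilibrium. Two static questions also remain open: the exact one-dimensional Cahn-Hilliard optimum for $14/15<\rho<3/2$, and the nonlocal optimum for kernels that are not positive definite.

Within these limits, (3) gives a criterion for control. Suppose gregarization begins at a density $u_c<3/2$, as in threshold descriptions of locust outbreaks [16]. On large domains, some landscape keeps nonlocal minimizers below $u_c$ if $\rho<2u_c^2/3$, and none does if $\rho>2u_c^2/3$.
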